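\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\supp}{supp}

\title[Generating series and congruences for graphs with excluded minors]{Generating series and congruences for \\ labelled graphs with excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the number of labelled graphs on $n$ vertices in a minor-closed class is P-recursive, that is, satisfies a linear recurrence with polynomial coefficients. We prove that there is no such recurrence for planar graphs, for graphs embeddable in any fixed surface, for $K_t$-minor-free graphs with $t\geq 3$, for graphs of tree-width at most $k$ with $k\geq 1$, or for linklessly embeddable graphs. These results are instances of a dichotomy. Every minor-closed class which excludes a star forest has a P-recursive counting sequence, and we establish the converse for two large families of classes, one of which contains all minor-closed classes of bounded genus. The negative results use neither a functional equation nor asymptotic estimates. They come from counting the graphs fixed by a $p$-group, for two large primes in succession.
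\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A class of graphs is minor-closed if it is stable under deleting vertices and under deleting or contracting edges. Forests, planar graphs and graphs of bounded tree-width are the standard examples. A basic problem is to understand the number $g_n$ of graphs on the vertex set $\{1,\ldots,n\}$ in such a class. Unless the class contains all graphs, $g_n/n!$ grows at most exponentially \cite{NSTW}, and the possible orders of growth are described in \cite{BNW}.

The first question about the exact nature of such a sequence is whether it is \emph{P-recursive}, or equivalently whether its generating series is \emph{D-finite} \cite{Sta}; see the surveys \cite{Kla,Pak}. I.~Gessel proved that this is the case for labelled regular graphs of any fixed degree, and asked the same question for permutations with finitely many forbidden patterns \cite{Ges90}. The latter question was answered in the negative by S.~Garrabrant and I.~Pak \cite{GP15}. For graphs with forbidden minors, the answers that we know of rely on explicit formulas. Labelled trees are not counted by a P-recursive sequence \cite{Ger,BJ}, and several other small classes have generating series in closed form \cite{BW}.

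The asymptotic enumeration of planar graphs is due to O.~Gim\'enez and M.~Noy \cite{GN}, who showed that $g_n\sim c\,n^{-7/2}\gamma^n n!$. It was extended to other surfaces in \cite{BG,CFGMN}. The shape of this estimate is compatible with a recurrence, and M.~Noy, C.~Requil\'e and J.~Ru\'e proved that labelled cubic and $4$-regular planar graphs do have P-recursive counting sequences \cite{NRR20,NRR19}. To our knowledge, the question has remained open for unrestricted planar graphs. For $K_t$-minor-free graphs with $t$ large, we are not aware of any system of equations for the generating series from which one could start.

In this work we settle the question for all these classes. The answer depends on \emph{star forests}, the graphs whose components are stars. We first show that $(g_n)$ is P-recursive for every minor-closed class which excludes a star forest (Theorem \ref{thm:tame}). We then prove that, for each of the following two families, $(g_n)$ is P-recursive \emph{if and only if} the class excludes a star forest:
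\begin{enumerate}
\item the classes which exclude a disjoint union of copies of $K_5$, of $K_{3,3}$, or of a cycle (Theorem \ref{thm:kuratowski});
\item the classes which, for some $s$, are closed under clique-sums of order at most $s$ and exclude a complete bipartite graph $K_{s+1,N}$ (Theorem \ref{thm:sums}).
\end{enumerate}
The first family contains the graphs embeddable in a fixed surface, the apex graphs, and all their minor-closed subclasses. The second contains the $K_t$-minor-free graphs, the $K_{a,b}$-minor-free graphs, the graphs of tree-width at most $k$ and the linklessly embeddable graphs. We expect the equivalence to hold for every proper minor-closed class, but we do not prove it in that generality; see Remark \ref{rem:open}.

Our method is arithmetic. Deriving congruences from a group action is classical \cite{RoSa,Ges84}, and it underlies the theorem of C.~Blatter and E.~Specker on the modular periodicity of labelled counting sequences \cite{BS}. Congruences modulo $2$ were used as an obstruction to P-recursiveness in \cite{GP15,GP17}. Here we let the modulus grow. Modulo a large prime $p$, the number $g_{r+mp^2}$ only counts graphs made of a core on $r$ vertices and of simple symmetric pieces attached to it. The exponential formula turns this count into a finite sum of exponentials, and a recurrence forces the exponents to stay in a finite set as $r$ varies. Since the pieces carry weights of both signs, the main task is to rule out cancellation. We do so by reducing a second time, modulo another large prime.

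The plan of the paper is the following. Section \ref{sec:combinatorics} fixes the notation and proves what we need about stars and circulant graphs. Section \ref{sec:transform} introduces the transform modulo large primes and the resulting obstruction. The main results occupy the last three sections: classes excluding a star forest are treated in Section \ref{sec:tame}, the first family above in Section \ref{sec:kuratowski}, and the second in Section \ref{sec:sums}.

\section{Combinatorial aspects of minor-closed classes}\label{sec:combinatorics}

\subsection{Basics of minors and recurrences}

All graphs are finite and simple, and we follow \cite{Die} for terminology. We write $[n]=\{1,\ldots,n\}$. The disjoint union of $c$ copies of $G$ is denoted by $cG$, and the complete graph on a set $S$ by $K_S$. The \emph{join} $G+H$ is the disjoint union of $G$ and $H$ together with all edges between them.

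Throughout, $\cG$ is a class of graphs closed under isomorphisms and minors, and $g_n$ is the number of graphs of $\cG$ with vertex set $[n]$. The class \emph{excludes} $H$ if $H\notin\cG$, and it is \emph{proper} if it excludes some graph. We shall often use that $K_{t,t}$ has a $K_{t+1}$ minor. By the theorem of Robertson and Seymour \cite{RS}, every minor-closed class is defined by finitely many excluded minors.

A sequence of integers $(a_n)_{n\geq 0}$ is \emph{P-recursive} if there are polynomials $c_0,\ldots,c_d$, with $c_d\neq 0$, such that
\begin{equation}\label{eq:recurrence}
\sum_{i=0}^d c_i(n)\,a_{n+i}=0\qquad\text{for all } n\geq 0.
\end{equation}
These conditions are linear in the coefficients of the $c_i$, so we may take $c_i\in\Z[n]$. The sequence is P-recursive if and only if $\sum_n a_nx^n/n!$ is \emph{D-finite}, meaning that it satisfies a non-trivial linear differential equation with polynomial coefficients. The D-finite series form a $\mathbb C$-algebra \cite[Section 6.4]{Sta}.

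A \emph{star} is a graph $K_{1,j}$ with $j\geq 0$. We put $F_t=tK_{1,t}$. Every star forest is a subgraph of some $F_t$, so $\cG$ excludes a star forest if and only if it excludes some $F_t$. The next lemma is a crude form of the familiar fact that graphs with few vertices of degree two have spanning trees with many leaves; compare \cite{KW}.

\begin{lemma}\label{lem:leaves}
Let $t\geq 2$ and $d\geq 1$. A connected graph with maximum degree at most $d$ and no $F_t$ minor has fewer than $(d^2+2)dt^2$ vertices of degree different from $2$.
\end{lemma}

\begin{proof}
Suppose that there are $q_1$ vertices of degree one and $q_3$ vertices of degree at least three, with $q_1+q_3\geq (d^2+2)dt^2$. A ball of radius two has at most $d^2+1$ vertices. Hence we can choose at least $q_3/(d^2+1)$ vertices of degree at least three, at pairwise distance at least three. The edges incident with them form disjoint stars, which we extend to a spanning tree. If this tree has $L$ leaves, then $L\geq q_1$ and $L\geq q_3/(d^2+1)$, so that $L\geq dt^2$.

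Mark the leaves and root the tree at an unmarked vertex. Among the vertices with at least $t$ marked descendants, take one farthest from the root, and remove the subtree rooted there. This subtree has fewer than $dt$ marked vertices, so the operation can be carried out $t$ times. Contracting the unmarked part of each removed subtree gives $t$ disjoint stars with at least $t$ leaves each, a contradiction.
\end{proof}

\subsection{Circulant graphs of prime order}

Let $p\geq 5$ be a prime and $\Z_p=\Z/p\Z$. A \emph{circulant} on $\Z_p$ is a graph on $\Z_p$ invariant under translations. It is determined by the set $D=-D$ of neighbours of $0$, and it is regular of degree $|D|$. There is one circulant of degree $0$. There are $(p-1)/2$ circulants of degree $2$, each of which is a cycle of length $p$. All the others have degree at least $4$.

\begin{lemma}\label{lem:thick}
Let $M$ be $K_5$, $K_{3,3}$, a cycle or a star. For all large primes $p$, every circulant on $\Z_p$ of degree at least $4$ has an $M$ minor.
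\end{lemma}

\begin{proof}
It is enough to consider a circulant $\Gamma$ with $|D|=4$. It contains a cycle of length $p$, and the case of a star follows from Lemma \ref{lem:leaves}.

Suppose that $\Gamma-X$ is disconnected, and let $A$ be the vertex set of one of its components. Then $A+(D\cup\{0\})\subseteq A\cup X\neq\Z_p$. The Cauchy--Davenport inequality $|A+B|\geq\min(p,|A|+|B|-1)$ gives $|X|\geq 4$. Thus $\Gamma$ is $4$-connected.

If $\Gamma$ were planar, it would have $p+2$ faces by Euler's formula. The face boundaries of a $3$-connected plane graph are its non-separating induced cycles \cite[Section 4.2]{Die}, so the translations would permute them and fix at least two. An invariant cycle passes through all vertices, and therefore is not induced. Hence $\Gamma$ is not planar. Finally, every $4$-connected non-planar graph has a $K_5$ minor \cite{Wag}, and every $3$-connected non-planar graph other than $K_5$ has a $K_{3,3}$ minor \cite{Hal}.
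\end{proof}

\begin{lemma}\label{lem:count}
For every $t\geq 2$ there is an integer $\Delta=\Delta(t)\geq 6$ with the following property. For all large primes $p$, there are at most $p^2/4$ circulants on $\Z_p$ without a $K_t$ minor, and each of them has degree at most $\Delta$.
\end{lemma}

\begin{proof}
Put $R=6t^2$ and let $p>R$. Call $a,b\in\Z_p$ \emph{independent} if $ia+jb\neq 0$ for all pairs of integers $(i,j)\neq(0,0)$ with $|i|,|j|\leq R$. Consider a circulant without a $K_t$ minor, and hence without a $K_{t,t}$ minor.

If $D$ contains no independent pair and $a\in D$, then every element of $D$ equals $-ia/j$ for some $0<|i|,|j|\leq R$. So $|D|\leq 4R^2$, and there are at most $2^{4R^2}p$ such sets $D$.

Now let $a,b\in D$ be independent. The map $\varphi(x,y)=xa+yb$ is injective on the integer points of $[-R/2,R/2]^2$. Each of the following three situations produces a $K_{t,t}$ minor, with branch sets $A_y$ and $B_x$ for $x,y\in[t]$, and is thus impossible.
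\begin{enumerate}
\item Some $c\in D$ is not of the form $\varphi(i,j)$ with $|i|,|j|\leq t$. Take
\[
A_y=\{\varphi(x,y):x\in[t]\},\qquad B_x=\{c+\varphi(x,y):y\in[t]\}.
\]
The assumption on $c$ makes the two families disjoint.
\item Some $c\in D$ equals $\varphi(i,j)$ with $|i|,|j|\leq t$ and $\max(|i|,|j|)\geq 2$. By symmetry, let $|i|\geq 2$. Take
\[
A_y=\{\varphi(xi,y+xj):x\in[t]\},\qquad B_x=\{\varphi(xi+1,z):|z|\leq t^2+t\}.
\]
The two families are disjoint because their first coordinates differ modulo $i$.
\item Both $a+b$ and $a-b$ lie in $D$. Take
\[
A_y=\{\varphi(x+y,x-y):x\in[t]\},\qquad B_x=\{\varphi(x+y+1,x-y):y\in[t]\}.
\]
The two families are disjoint because the sums of their coordinates differ in parity.
\end{enumerate}
In each case the branch sets are connected. The sets $A_y$ and $B_x$ are joined by an edge of difference $c$ in case (1), and of difference $a$ in cases (2) and (3).

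It follows that, after replacing $b$ by $-b$ if necessary, $D=\{\pm a,\pm b\}$ or $D=\{\pm a,\pm b,\pm(a+b)\}$. There are at most $p^2/8$ sets of the first kind. A set of the second kind arises from at least twelve ordered pairs, namely the pairs of distinct elements of $\{a,b,-a-b\}$ and their negatives, so there are at most $p^2/12$ of them. The total is at most $5p^2/24+2^{4R^2}p$, and we may take $\Delta=4R^2$.
\end{proof}

\begin{corollary}\label{cor:orbits}
Let $\mathcal C$ be a class of $K_t$-minor-free graphs closed under isomorphisms, and let $p$ be a large prime with $p\equiv -1\pmod{2\cdot\Delta!}$. The number of circulants on $\Z_p$ of positive degree which belong to $\mathcal C$ is $k(p-1)/2$ for some integer $0\leq k<p$.
\end{corollary}

\begin{proof}
The group $\Z_p^\times/\{\pm1\}$ acts on these circulants by multiplication. The stabilizer of $D$ acts freely on $D/\{\pm 1\}$, so its order is at most $\Delta$. This order also divides $(p-1)/2$, which is coprime to $\Delta!$. Hence the action on circulants is free. The bound on $k$ follows from Lemma \ref{lem:count}.
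\end{proof}

\section{A transform modulo large primes}\label{sec:transform}

In this section we attach to an integer sequence a family of power series, which records its residues modulo large primes. A recurrence restricts this family severely. We also describe the symmetric graphs from which the family will be computed.

\subsection{Basics}

Whenever a proper class $\cG$ is given, we fix $t\geq 2$ with $K_t\notin\cG$ and put $\Delta=\Delta(t)$. By Dirichlet's theorem, there are infinitely many primes $p\equiv-1\pmod{2\cdot\Delta!}$. We fix a non-principal ultrafilter $\mathcal U$ on this set of primes, and let $\F$ be the ultraproduct of the fields $\Z_p$. Thus a family of integers $(b_p)$ defines an element $\langle b_p\rangle\in\F$, which is zero if and only if $\{p: p\mid b_p\}\in\mathcal U$. The field $\F$ has characteristic zero. Finitely many primes may always be ignored, and for instance
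\begin{equation}\label{eq:half}
\Big\langle \frac{p-1}{2}\Big\rangle=-\frac12 .
\end{equation}

\begin{definition}\label{def:transform}
The \emph{transform} of an integer sequence $(a_n)$ is the family of power series
\[
P_r=\sum_{m\geq 0}\big\langle a_{r+mp^2}\big\rangle\,\frac{y^m}{m!}\in\F[[y]],\qquad r\geq 0.
\]
\end{definition}

For $\lambda\in\F$ we write $u^\lambda=\exp(\lambda y)$. These series are linearly independent over $\F$, by the Vandermonde determinant. Let $\cE$ be the ring of finite sums $Q=\sum_\lambda q_\lambda u^\lambda$ with \emph{integer} coefficients $q_\lambda$. We put
\[
\supp Q=\{\lambda:q_\lambda\neq 0\},\qquad Q(1)=\sum_\lambda q_\lambda .
\]

\begin{proposition}\label{prop:finite}
Suppose that $(a_n)$ is P-recursive and that $P_r\in\cE$ for all $r\geq 1$. Then $\bigcup_{r\geq 1}\supp P_r$ is finite.
\end{proposition}

\begin{proof}
Apply \eqref{eq:recurrence} with $n=r+mp^2$. Since $c_i(r+mp^2)\equiv c_i(r)\pmod p$, we obtain
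\[
\sum_{i=0}^d c_i(r)P_{r+i}=0 .
\]
For large $r$ we have $c_d(r)\neq 0$, and therefore $\supp P_{r+d}\subseteq\bigcup_{i<d}\supp P_{r+i}$. The claim follows by induction on $r$.
\end{proof}

\subsection{Invariant graphs}

We use the following standard principle. Let a $p$-group act on a finite set $X$, and let $\omega$ be an invariant function from $X$ to an abelian group $A$. The size of every non-trivial orbit is divisible by $p$, so
\begin{equation}\label{eq:fixed}
\sum_{x\in X}\omega(x)\equiv\sum_{x\text{ fixed}}\omega(x)\pmod{pA}.
\end{equation}

Let $W_p$ be the group of permutations of $\Z_p^2$ of the form $(x,z)\mapsto(x+a,z+b_x)$, with $a\in\Z_p$ and $b_x\in\Z_p$ for each $x$. Its order is $p^{p+1}$. The group $W_p^m$ acts on the disjoint union of $[r]$ and of $m$ copies of $\Z_p^2$, fixing $[r]$ pointwise. We call these copies \emph{blocks}, and the subsets $\{x\}\times\Z_p$ of a block \emph{rows}.

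Given a graph $H$ on $[r]$, subsets $S_1,\ldots,S_m\subseteq[r]$ and circulants $\Gamma_1,\ldots,\Gamma_m$ on $\Z_p$, we write
\begin{equation}\label{eq:template}
H\big[(S_1,\Gamma_1),\ldots,(S_m,\Gamma_m)\big]
\end{equation}
for the following graph. It induces $H$ on $[r]$ and a copy of $\Gamma_j$ on each of the $p$ rows of the $j$-th block. Every vertex of the $j$-th block is adjacent to every vertex of $S_j$, and there are no other edges.

\begin{lemma}\label{lem:invariant}
Let $p\geq t$. The graphs of $\cG$ fixed by $W_p^m$ are exactly the graphs \eqref{eq:template} which belong to $\cG$. In particular, their number is congruent to $g_{r+mp^2}$ modulo $p$.
\end{lemma}

\begin{proof}
Every graph \eqref{eq:template} is fixed. Conversely, consider a fixed graph of $\cG$. Two distinct rows can be translated independently, so either all edges between them are present or none is. The first option is impossible, since $K_{p,p}\notin\cG$. Each row induces a circulant, and the maps $(x,z)\mapsto(x+a,z)$ show that it is the same on all rows of a block. The group is transitive on each block, so all vertices of a block have the same neighbours in $[r]$. The congruence is an instance of \eqref{eq:fixed}.
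\end{proof}

\subsection{Reduction modulo a second prime}

The coefficients of an element of $\cE$ are integers, so they can in turn be reduced modulo a prime $\ell$. Congruences in $\cE$ are always meant coefficient by coefficient. We say that $w\in\cE$ is \emph{constant modulo $\ell$} if $\ell$ divides the coefficient of $u^\lambda$ in $w$ for every $\lambda\neq 0$. Let $\Psi_\ell$ be the ring endomorphism of $\cE$ with $\Psi_\ell(u^\lambda)=u^{\ell^2\lambda}$. Applying the Frobenius map of $\cE/\ell\cE$ twice gives
\begin{equation}\label{eq:frobenius}
w^{\ell^2}\equiv\Psi_\ell(w)\pmod\ell .
\end{equation}

\begin{lemma}\label{lem:second}
Fix finite sets $\Sigma,\Omega\subseteq\F$ and a finite family $(Q_i)$ in $\cE$. The following holds for all but finitely many primes $\ell$. If $w_i\in\cE$ have supports in $\Omega$, and if $\sum_iQ_i\Psi_\ell(w_i)$ is congruent modulo $\ell$ to an element with support in $\Sigma$, then $\sum_iQ_i(1)\,w_i$ is constant modulo $\ell$.
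\end{lemma}

\begin{proof}
We may assume that $0\in\Omega$ and that $\Sigma$ contains the supports of all $Q_i$. For $\mu\neq\mu'$, an equation $\ell^2(\mu-\mu')=\nu$ has at most one prime solution $\ell$, because $\F$ has characteristic zero. Hence the sets $\ell^2\mu+\Sigma$, for $\mu\in\Omega$, are pairwise disjoint for all but finitely many $\ell$.

Write $w_i=\sum_\mu w_{i,\mu}u^\mu$. The part of $\sum_iQ_i\Psi_\ell(w_i)$ with exponents in $\ell^2\mu+\Sigma$ is then $u^{\ell^2\mu}\sum_iw_{i,\mu}Q_i$. If $\mu\neq 0$, this part vanishes modulo $\ell$ by assumption. Adding up its coefficients gives $\sum_iQ_i(1)w_{i,\mu}\equiv 0\pmod \ell$.
\end{proof}

\section{Classes excluding a star forest}\label{sec:tame}

We begin with the positive half of the dichotomy, which needs no further hypothesis on the class. After removing boundedly many vertices, a graph without a large star forest minor splits into components that can be described by words. We count these components first, and then assemble them with the exponential formula.

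We use two classical facts on monadic second-order (MSO) logic, for which we refer to \cite[Chapter 7]{Lib} and \cite{Mak}. First, fix a finite set of vertex colours and a quantifier rank, and say that two coloured graphs have the same \emph{type} if they satisfy the same MSO sentences of at most that rank. There are finitely many types, each is defined by a sentence, and the type of a disjoint union is determined by the types of its parts. Second, by the theorem of B\"uchi, Elgot and Trakhtenbrot, a set of words defined by an MSO sentence is a regular language. Its ordinary generating series is therefore rational.

\begin{theorem}\label{thm:tame}
If a minor-closed class $\cG$ excludes a star forest, then $(g_n)$ is P-recursive.
\end{theorem}

\begin{proof}
Let $F_t\notin\cG$ with $t\geq 2$, and put $d=t(t+1)$ and $q=(d^2+2)dt^2$. For a graph $G$, let $X(G)$ be the set of vertices of degree greater than $d$. If $G\in\cG$, then $|X(G)|<t$, since otherwise we could greedily choose a subgraph $F_t$ with centres in $X(G)$. By Lemma \ref{lem:leaves}, each component of $G-X(G)$ has fewer than $q$ vertices whose degree in that component is different from $2$.

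Fix $j<t$ and a graph $H$ on $[j]$. In this proof, a \emph{coloured graph} is a graph whose vertices are coloured by subsets of $[j]$. For a coloured graph $L$, form $H*L$ from the disjoint union of $H$ and $L$ by joining each vertex of $L$ to the elements of its colour. Let $\mathcal L_H$ be the class of all $L$ such that $H*L\in\cG$ and $X(H*L)=[j]$, and let $L_H(x)$ be its exponential generating series. Then
\[
\sum_{n\geq 0}g_n\frac{x^n}{n!}=\sum_{j<t}\frac{x^j}{j!}\sum_{H\text{ on }[j]}L_H(x),
\]
so it suffices to prove that each $L_H$ is D-finite.

The class $\cG$ has finitely many excluded minors, and containing a fixed minor is an MSO property. So is the condition on degrees. Expanding the quantifiers over the $j$ vertices of $H$, we obtain an MSO sentence which defines $\mathcal L_H$, and we use the types of its quantifier rank. Let $\mathcal K$ be the class of connected coloured graphs with maximum degree at most $d$ and fewer than $q$ vertices of degree different from $2$. For a type $\tau$, let $C_\tau(x)$ be the exponential generating series of the graphs of type $\tau$ in $\mathcal K$.

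We claim that $C_\tau'$ is rational. Consider first the cycles. A labelled coloured cycle of length $n$, with one of the $2n$ choices of a starting vertex and a direction, is the same as a word of $n$ colours together with an ordering of the labels. The words of length at least three whose cyclic closure has type $\tau$ are defined by an MSO sentence. If $b_n$ of them have length $n$, then $\sum_n b_nx^n$ is rational. The cycles contribute $\sum_nb_nx^n/(2n)$ to $C_\tau$, and this series has a rational derivative.

Any other graph of $\mathcal K$ has $v$ vertices of degree different from $2$, where $1\leq v<q$; call them \emph{branch vertices}. Its edges split uniquely into $e\leq qd$ \emph{threads}: paths or cycles which start and end at branch vertices, and whose inner vertices have degree $2$. There are exactly $v!\,e!\,2^e$ ways to number the branch vertices, number the threads and orient each thread. Such a choice determines a \emph{skeleton}, namely a coloured directed multigraph on $[v]$ with numbered edges, and there are finitely many possible skeletons. It also determines a word, which lists the colours of the branch vertices and then those of the inner vertices of each thread, with a separator before each thread. For a fixed skeleton, a labelled graph with its choice is the same as such a word together with an ordering of the labels. Adjacency between positions of the word is first-order definable. Hence the words which describe a simple graph of type $\tau$ form a regular language. Each skeleton contributes to $C_\tau$ the generating series of this language divided by $x^e\,v!\,e!\,2^e$, which is rational. This proves the claim.

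All components of a graph of $\mathcal L_H$ lie in $\mathcal K$. Whether a disjoint union of graphs of $\mathcal K$ belongs to $\mathcal L_H$ depends only on the numbers $n_\tau$ of its components of each type. The types form a finite commutative monoid. So there are $a,b\geq 1$ such that membership is unchanged when some $n_\tau\geq a$ is replaced by $n_\tau+b$. Consequently, $L_H$ is a finite sum of products of series of the two forms
\[
\frac{C_\tau^{\,i}}{i!}\qquad\text{and}\qquad\sum_{n\geq 0}\frac{C_\tau^{\,i+nb}}{(i+nb)!}.
\]
The second is a polynomial in $C_\tau$ plus a linear combination of the series $\exp(\zeta C_\tau)$ with $\zeta^b=1$. Since $C_\tau'$ is rational, both $C_\tau$ and $\exp(\zeta C_\tau)$ are D-finite. Hence so is $L_H$.
\end{proof}

\section{Classes excluding disjoint Kuratowski graphs}\label{sec:kuratowski}

We now turn to the converse for the first family, which contains all classes of bounded genus. No closure property beyond taking minors is assumed. In particular, the class need not be closed under disjoint unions.

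\begin{theorem}\label{thm:kuratowski}
Let $M$ be $K_5$, $K_{3,3}$ or a cycle, and let $\cG$ be a minor-closed class which excludes $cM$ for some $c\geq 1$. Then $(g_n)$ is P-recursive if and only if $\cG$ excludes a star forest.
\end{theorem}

We first compute the transform. A \emph{decorated graph} on a set $V$ is a pair $(H,\sigma)$, where $H$ is a graph on $V$ and $\sigma$ assigns a \emph{state} $\sigma(S)\in\{0,1,2\}$ to every subset $S\subseteq V$. For $N\geq 3$, we build a graph $H_\sigma(N)$ from $H$ as follows. For each $S$ in state $1$ we add $N$ new vertices, and for each $S$ in state $2$ we add $N$ new disjoint cycles of length $N$. The vertices added for $S$ are then joined to all vertices of $S$. Note that $H_\sigma(N)$ is a minor of $H_\sigma(N+1)$. We call $(H,\sigma)$ \emph{admissible} if $H_\sigma(N)\in\cG$ for all $N$. Lowering a state preserves admissibility.

\begin{lemma}\label{lem:transform1}
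Under the hypothesis of Theorem \ref{thm:kuratowski}, the transform of $(g_n)$ is
\begin{equation}\label{eq:transform1}
P_r=\sum_{(H,\sigma)}\ \prod_{S\subseteq[r]}\omega_{\sigma(S)},\qquad\text{where}\quad \omega_0=1,\quad\omega_1=u-1,\quad\omega_2=u^{1/2}-u,
\end{equation}
and the sum runs over the admissible decorated graphs on $[r]$.
\end{lemma}

\begin{proof}
Let $p$ be large. If a graph \eqref{eq:template} lies in $\cG$, then so does each $p\Gamma_j$. By Lemma \ref{lem:thick}, each $\Gamma_j$ is thus edgeless or a cycle. For such data, let $\sigma(S)=0$ if $S$ is none of the $S_j$, let $\sigma(S)=2$ if $S=S_j$ for some $j$ such that $\Gamma_j$ is a cycle, and let $\sigma(S)=1$ otherwise. The graph \eqref{eq:template} contains $H_\sigma(p)$, and it is a minor of $H_\sigma(N)$ for large $N$. There are finitely many decorated graphs on $[r]$. Hence, for $p$ large in terms of $r$, the graph \eqref{eq:template} lies in $\cG$ if and only if $(H,\sigma)$ is admissible.

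Now apply Lemma \ref{lem:invariant}. By \eqref{eq:half}, an edgeless block has weight $1$ in $\F$, and the choice of a cycle has total weight $-1/2$. The $m$ labelled blocks are distributed among the sets $S$. A set in state $1$ receives at least one block, all edgeless, and contributes $e^y-1$. A set in state $2$ receives any number of edgeless blocks and at least one other block, and contributes $e^y(e^{-y/2}-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kuratowski}]
One implication is Theorem \ref{thm:tame}. For the other, suppose that $\cG$ contains all star forests and that $(g_n)$ is P-recursive. By Lemma \ref{lem:transform1} and Proposition \ref{prop:finite}, the supports of all $P_r$ lie in one finite set.

Let $\ell$ be a large prime. We evaluate $P_{\ell^2}$ modulo $\ell$ by letting $W_\ell$ act on the admissible decorated graphs on $\Z_\ell^2$. Consider a fixed one, $(H,\sigma)$, and let $T$ be obtained from $H$ by turning every set in a non-zero state into a clique. Then $T$ is a minor of $H_\sigma(N)$ for large $N$: for each such $S$, contract $|S|$ of the added vertices onto distinct vertices of $S$. So $T$ is a graph of $\cG$ fixed by $W_\ell$. By Lemmas \ref{lem:invariant} and \ref{lem:thick}, it is either edgeless or a union of $\ell$ copies of one of the $(\ell-1)/2$ circulant cycles.

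It follows that the non-empty sets in a non-zero state are vertices or edges of $T$. The vertices form one orbit of size $\ell^2$, and so do the edges if there are any. By \eqref{eq:fixed} and \eqref{eq:frobenius},
\[
P_{\ell^2}\equiv\sum_{i=0}^2\omega_i\,\Psi_\ell(w_i)\pmod\ell .
\]
Here $w_i$ is the sum of $\omega_\alpha\omega_\beta$ over the fixed admissible decorated graphs with $\sigma(\emptyset)=i$, where $\alpha$ is the state of the vertices and $\beta$ is the state of the edges of $T$ (with $\beta=0$ if there are none). The supports of the $w_i$ lie in $\{0,\frac12,1,\frac32,2\}$. Since $\omega_1(1)=\omega_2(1)=0$, Lemma \ref{lem:second} shows that $w_0$ is constant modulo $\ell$.

Let us compute $w_0$. When the other data are given, the admissible values of $\alpha$ form an initial segment of $\{0,1,2\}$. The sum of $\omega_\alpha$ over them is therefore one of
\begin{equation}\label{eq:four}
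0,\qquad 1,\qquad u,\qquad u^{1/2}.
\end{equation}
Denote this sum by $f$ when $T$ is edgeless. As $\cG$ contains all star forests, $\alpha=1$ is then admissible, so $f\in\{u,u^{1/2}\}$. When $T$ is a union of cycles, there are three possibilities.
\begin{itemize}
\item If $\beta=0$, then $H=T$. Denote the sum by $h_0$.
\item If $\beta=1$, then $H=T$ or $H$ is edgeless. Admissibility is the same for both choices, since each edge can be recovered by contracting an added vertex onto one of its ends. Denote the common sum by $h_1$.
\item If $\beta=2$, then $\ell(K_2+C_N)$ is a minor of $H_\sigma(N)$, where $C_N$ is the cycle of length $N$. For large $N$ the graph $K_2+C_N$ has an $M$ minor, so this case is not admissible.
\end{itemize}
Thus $w_0=f+\frac{\ell-1}{2}\big(h_0+2(u-1)h_1\big)$, and
\begin{equation}\label{eq:w0}
2w_0\equiv 2f-h_0-2(u-1)h_1\pmod\ell ,
\end{equation}
with $h_0$ and $h_1$ in the list \eqref{eq:four}. Moreover, $h_1\neq 0$ implies $h_0\in\{u,u^{1/2}\}$. To see this, take $H=T$ and $(\alpha,\beta)=(0,1)$, orient the cycles, and keep each added vertex adjacent only to the tail of its edge. The result is the graph for $(\alpha,\beta)=(1,0)$.

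We check that the right-hand side of \eqref{eq:w0} is never constant modulo $\ell$. If $h_1=0$, the monomial $f$ has coefficient $1$ or $2$. If $h_1=1$, the coefficients of the non-constant monomials add up to $2-1-2=-1$. If $h_1\in\{u,u^{1/2}\}$, the monomial $uh_1$ has coefficient $-2$. In each case we have reached a contradiction.
\end{proof}

\begin{corollary}\label{cor:surfaces}
Fix a closed surface and an integer $a\geq 0$. Let $\cG$ be a minor-closed class all of whose graphs embed in this surface after the deletion of at most $a$ vertices. Then $(g_n)$ is P-recursive if and only if $\cG$ excludes a star forest. In particular, the numbers of labelled outerplanar graphs, series-parallel graphs, planar graphs, apex graphs, and graphs embeddable in any given surface are not P-recursive.
\end{corollary}

\begin{proof}
The Euler genus is additive over components \cite[Chapter 4]{MT}. Hence $cK_5$ does not embed in the surface for large $c$, and $\cG$ excludes $(c+a)K_5$. Each of the listed classes contains all star forests.
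\end{proof}

\section{Classes closed under clique-sums}\label{sec:sums}

The classes of the previous section contain only boundedly many disjoint copies of some non-planar graph or cycle. This fails for $K_t$-minor-free graphs when $t\geq 7$, and many more circulants then appear in the transform. We shall not determine which ones. Instead, we isolate the pieces attached to the largest possible cliques.

We say that $\cG$ is \emph{closed under clique-sums of order at most $s$} if $G_1\cup G_2\in\cG$ whenever $G_1,G_2\in\cG$ and $G_1\cap G_2$ is a complete graph on at most $s$ vertices. Disjoint unions are the case of order $0$. This property holds, for example, when $\cG$ is defined by excluding $(s+1)$-connected minors.

\begin{theorem}\label{thm:sums}
Let $s\geq 0$, and let $\cG$ be a minor-closed class which is closed under clique-sums of order at most $s$ and excludes $K_{s+1,N}$ for some $N$. Then $(g_n)$ is P-recursive if and only if $\cG$ excludes a star forest. If $\cG$ contains all star forests, the number of connected graphs of $\cG$ on $[n]$ is not P-recursive either.
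\end{theorem}

By Theorem \ref{thm:tame}, we may assume from now on that $\cG$ contains all star forests. The closure property persists when $s$ decreases, so we take $s$ minimal such that some $K_{s+1,N}$ is excluded. Then $s\geq 1$, and $K_{s,s}\in\cG$, so that $K_{s+1}\in\cG$.

\subsection{Computing the transform}

For $0\leq j\leq s$, we define
\[
\lambda_j=\big\langle\,\#\{\text{circulants }\Gamma\text{ on }\Z_p:\ K_j+\Gamma\in\cG\}\,\big\rangle\in\F ,
\]
and we put $\lambda_j=0$ for $j>s$. The next lemma contains all that we need to know about these elements.

\begin{lemma}\label{lem:lambda}
For all large primes $p$, a circulant $\Gamma$ on $\Z_p$ with $K_s+\Gamma\in\cG$ is edgeless or a cycle, and $\lambda_s\in\{\frac12,1\}$. Moreover, if $\lambda_1=0$, then $\lambda_j\in\{0,\frac12,1\}$ for all $j\geq 1$.
\end{lemma}

\begin{proof}
If $\Gamma$ has degree at least $4$, it has a $K_{1,N}$ minor by Lemma \ref{lem:thick}, and then $K_s+\Gamma$ has a $K_{s+1,N}$ minor. This proves the first assertion.

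The edgeless circulant is counted in $\lambda_j$ for every $j\leq s$, since its join with $K_j$ is an iterated clique-sum of copies of $K_{j+1}$. By Corollary \ref{cor:orbits}, the total count is $1+k_j(p)(p-1)/2$ with $0\leq k_j(p)<p$, so that
\[
\lambda_j=1-\tfrac12\langle k_j(p)\rangle .
\]
We have $k_1(p)\geq\cdots\geq k_s(p)$ and $k_s(p)\leq 1$. A bounded family of integers is constant on a set of $\mathcal U$, so $\lambda_s\in\{\frac12,1\}$. If $\lambda_1=0$, then $k_1(p)\equiv 2\pmod p$ on a set of $\mathcal U$. For the large primes of this set, the bound $k_1(p)<p$ forces $k_1(p)=2$, and hence $k_j(p)\in\{0,1,2\}$ for $1\leq j\leq s$.
\end{proof}

Let $H$ be a graph on a set $V$ and let $\cS$ be a family of subsets of $V$. The \emph{torso} of $(H,\cS)$ is obtained from $H$ by turning every member of $\cS$ into a clique. We call $(H,\cS)$ a \emph{marked graph} if all members of $\cS$ have at most $s$ elements and the torso belongs to $\cG$. Its \emph{weight} is $\prod_{S\in\cS}(u^{\lambda_{|S|}}-1)$. A marked graph is \emph{connected} if its torso is connected and $\emptyset\notin\cS$.

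\begin{lemma}\label{lem:transform2}
For all large primes $p$, the graph \eqref{eq:template} belongs to $\cG$ if and only if $(H,\{S_1,\ldots,S_m\})$ is a marked graph and $K_{|S_j|}+\Gamma_j\in\cG$ for all $j$.

Consequently, the transform $P_r$ of $(g_n)$ is the total weight of the marked graphs on $[r]$. For $r\geq 1$, the transform of the number of connected graphs of $\cG$ is the total weight of the connected marked graphs on $[r]$.
\end{lemma}

\begin{proof}
Let $p>\max(N,s)$, and suppose that \eqref{eq:template} lies in $\cG$. It contains $K_{|S_j|,p^2}$, so $|S_j|\leq s$. For each $j$, choose $|S_j|$ vertices in distinct rows of the $j$-th block, and contract them onto distinct vertices of $S_j$. This turns $S_j$ into a clique and leaves a row untouched. Hence the torso and the graphs $K_{|S_j|}+\Gamma_j$ are minors of \eqref{eq:template}. Conversely, \eqref{eq:template} is a subgraph of an iterated clique-sum of the torso and of copies of these graphs.

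By Lemma \ref{lem:invariant}, it follows that $\langle g_{r+mp^2}\rangle$ is the sum of $\lambda_{|S_1|}\cdots\lambda_{|S_m|}$ over all marked graphs $(H,\cS)$ on $[r]$ and all surjections $j\mapsto S_j$ from $[m]$ onto $\cS$. Multiplying by $y^m/m!$ and summing over $m$ gives the weight of $(H,\cS)$. Finally, for $r\geq 1$, the graph \eqref{eq:template} is connected if and only if the marked graph is.
\end{proof}

\begin{remark}
For planar graphs we have $s=2$, $\lambda_0=\lambda_1=\frac12$ and $\lambda_2=1$. Grouping the marked graphs by their torso gives
\[
P_r=u^{(r+1)/2}\sum_{T\text{ planar on }[r]}(2u-1)^{|E(T)|}.
\]
The largest exponent tends to infinity with $r$, so Proposition \ref{prop:finite} alone settles this case. In general we do not know the $\lambda_j$, and we need the second prime.
\end{remark}

\subsection{Petals}

Let $\ell$ be a large prime and let $S$ be a set with at most $s$ elements. The translations of $\Z_\ell$ act on $S\sqcup\Z_\ell$, fixing $S$ pointwise.

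\begin{definition}\label{def:petal}
A \emph{petal} over $S$ is a pair $(E,\cT)$ with the following properties.
\begin{enumerate}
\item $E$ is a set of edges on $S\sqcup\Z_\ell$, and $\cT$ is a family of subsets of $S\sqcup\Z_\ell$ of size at most $s$. Both are invariant under translations, and all their members meet $\Z_\ell$.
\item The union of $E$, of $K_S$ and of the cliques on the members of $\cT$ is a graph of $\cG$ of the form $K_S+\Gamma$, where $\Gamma$ is a circulant.
\end{enumerate}
Its \emph{weight} is $\prod_A(u^{\lambda_{|A|}}-1)$, where $A$ runs over representatives of the translation orbits in $\cT$. For $0\leq j\leq s$, we denote by $w_j\in\cE$ the total weight of the petals over $[j]$.
\end{definition}

The elements $w_j$ depend on $\ell$. However, $\Gamma$ has degree at most $\Delta$ by Lemma \ref{lem:count}, so $\cT$ consists of at most $2^{s+\Delta}$ orbits. The supports of the $w_j$ therefore lie in a finite set independent of $\ell$.

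\begin{lemma}\label{lem:constant}
Suppose that $(g_n)$, or the number of connected graphs of $\cG$ on $[n]$, is P-recursive. Then $w_s$ is constant modulo $\ell$ for all large primes $\ell$.
\end{lemma}

\begin{proof}
Let $0\leq r\leq s$, and let $W_\ell$ act on the marked graphs on $[r]\sqcup\Z_\ell^2$. Consider a fixed marked graph $(H,\cS)$. Its torso is a fixed graph of $\cG$. By Lemmas \ref{lem:invariant} and \ref{lem:transform2}, the torso has the form $T_0[(S,\Gamma)]$, where $S\subseteq[r]$ and $K_S+\Gamma\in\cG$.

The edges of $H$ and the members of $\cS$ are cliques of the torso. So each of them lies in $[r]$ or in the union of $S$ and a single row. Those inside $[r]$ form a marked graph $(H_0,\cS_0)$ on $[r]$. Those meeting the row $\{0\}\times\Z_\ell$ form a petal over $S$, which determines the other rows by invariance. Conversely, any marked graph on $[r]$, any $S\subseteq[r]$ and any petal over $S$ define a fixed marked graph. Indeed, the resulting torso is a subgraph of an iterated clique-sum of $K_r$ and $\ell$ copies of $K_S+\Gamma$, and $K_r\in\cG$ since $r\leq s$.

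A member of $\cS$ which meets a row has an orbit of size $\ell^2$ under $W_\ell$, because it has at most $s<\ell$ elements. By \eqref{eq:fixed} and \eqref{eq:frobenius}, we obtain
\begin{equation}\label{eq:triangular}
P_{r+\ell^2}\equiv\sum_{S\subseteq[r]}Q_{r,S}\,\Psi_\ell(w_{|S|})\pmod\ell ,
\end{equation}
where $Q_{r,S}=P_r$.

For connected graphs and $1\leq r\leq s$, the same argument gives \eqref{eq:triangular} for their transform, with other coefficients. Now $Q_{r,\emptyset}=0$. For $S\neq\emptyset$, the coefficient $Q_{r,S}$ is the total weight of the marked graphs $(H_0,\cS_0)$ on $[r]$ such that $\emptyset\notin\cS_0$ and the union of the torso with $K_S$ is connected.

In both cases $Q_{r,S}$ is independent of $\ell$. Only the terms with $\cS_0=\emptyset$ contribute to $Q_{r,S}(1)$, so $Q_{r,[r]}(1)=2^{\binom r2}$. By Proposition \ref{prop:finite} and Lemma \ref{lem:second}, the element
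\[
2^{\binom r2}w_r+\sum_{S\subsetneq[r]}Q_{r,S}(1)\,w_{|S|}
\]
is constant modulo $\ell$ for all large $\ell$. Induction on $r$ now shows that $w_r$ is constant modulo $\ell$. The induction starts at $r=0$ for $(g_n)$, and at $r=1$ for connected graphs, where $w_0$ does not occur.
\end{proof}

It remains to enumerate the petals over $[s]$. For $j\geq 0$ we put
\begin{equation}\label{eq:A}
\Lambda(j)=\sum_{i=0}^j\binom ji\lambda_{i+1},\qquad B_j=2^ju^{\Lambda(j)},\qquad A_j=\sum_{i=0}^j(-1)^{j-i}\binom jiB_i .
\end{equation}
None of these depends on $\ell$.

\begin{lemma}\label{lem:top}
Let $\ell$ be a large prime. Put $\varepsilon=1$ if the join of $K_s$ with a cycle of length $\ell$ belongs to $\cG$, and $\varepsilon=0$ otherwise. Then
\[
w_s=A_s+\varepsilon\,\frac{\ell-1}{2}\,A_{s+1}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lambda}, the circulant $\Gamma$ of a petal over $[s]$ is edgeless or a cycle. Fix such a $\Gamma$ and a set $J\subseteq[s]$ of size $j$. Consider all pairs $(E,\cT)$ as in part (1) of Definition \ref{def:petal} whose members are cliques of $K_J+\Gamma$. Each orbit of edges meeting $\Z_\ell$ contributes a factor $2$ to their total weight. Each orbit of cliques of size $i$ meeting $\Z_\ell$ contributes a factor $1+(u^{\lambda_i}-1)=u^{\lambda_i}$; this is also correct for $i>s$, where $\lambda_i=0$.

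If $\Gamma$ is edgeless, there are $j$ orbits of edges, and a clique consists of one vertex of $\Gamma$ and a subset of $J$. The total weight is $B_j$. If $\Gamma$ is a cycle, there are $j+1$ orbits of edges, and a clique consists of a vertex or an edge of $\Gamma$ and a subset of $J$. By Pascal's rule,
\begin{equation}\label{eq:pascal}
\sum_{i=0}^j\binom ji(\lambda_{i+1}+\lambda_{i+2})=\Lambda(j+1),
\end{equation}
so the total weight is $B_{j+1}$. The pairs which actually cover the edges of the cycle thus have total weight $B_{j+1}-B_j$.

In a petal over $[s]$, every element of $[s]$ has to occur in a member of $E$ or of $\cT$. Inclusion--exclusion over $J$ gives the total weight $A_s$ for the edgeless circulant. For each of the $(\ell-1)/2$ cycles it gives
\[
\sum_{j=0}^s(-1)^{s-j}\binom sj(B_{j+1}-B_j)=A_{s+1},
\]
and the cycles occur exactly when $\varepsilon=1$.
\end{proof}

\subsection{Proof of the dichotomy and examples}

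\begin{proof}[Proof of Theorem \ref{thm:sums}]
Suppose that one of the two sequences is P-recursive. One value $\varepsilon\in\{0,1\}$ occurs in Lemma \ref{lem:top} for infinitely many primes $\ell$. For these primes, $2w_s$ is congruent modulo $\ell$ to
\[
Z=2A_s-\varepsilon A_{s+1}.
\]
By Lemma \ref{lem:constant}, the element $Z$ is constant modulo infinitely many primes. Since it does not depend on $\ell$, this means that $\supp Z\subseteq\{0\}$.

Assume first that $\lambda_1\neq 0$. We have $B_0=u^{\lambda_1}$, and $B_j\in 2\cE$ for all $j\geq 1$. Hence $u^{\lambda_1}$ has an odd coefficient in both $A_s$ and $A_{s+1}$. Its coefficient in $Z$ is odd if $\varepsilon=1$, and twice an odd number if $\varepsilon=0$. So $\lambda_1\in\supp Z$, a contradiction.

Assume now that $\lambda_1=0$. By Lemma \ref{lem:lambda}, the $\lambda_j$ with $j\geq 1$ are non-negative rational numbers and $\lambda_s>0$; in particular $s\geq 2$. By \eqref{eq:pascal},
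\[
\Lambda(j+1)-\Lambda(j)=\sum_{i=0}^j\binom ji\lambda_{i+2}
\]
is non-negative for all $j$, and positive for $j\geq s-2$. Therefore
\[
0=\Lambda(0)\leq\Lambda(1)\leq\cdots\leq\Lambda(s+\varepsilon-1)<\Lambda(s+\varepsilon).
\]
Now $Z$ is a linear combination of $B_0,\ldots,B_{s+\varepsilon}$ in which $B_{s+\varepsilon}$ has coefficient $2$ or $-1$. So the non-zero exponent $\Lambda(s+\varepsilon)$ lies in $\supp Z$, which is again a contradiction.
\end{proof}

\begin{corollary}\label{cor:examples}
For each of the following classes, neither the number of labelled graphs on $n$ vertices nor the number of connected ones is P-recursive:
\begin{enumerate}
\item the $K_t$-minor-free graphs, for any $t\geq 3$;
\item the $K_{a,b}$-minor-free graphs, for any $b\geq a\geq 2$;
\item the graphs of tree-width at most $k$, for any $k\geq 1$;
\item the graphs with Colin de Verdi\`ere invariant $\mu\leq k$, for any $k\geq 2$, and in particular the planar graphs and the linklessly embeddable graphs.
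\end{enumerate}
\end{corollary}

\begin{proof}
All these classes contain the star forests, and we check the hypotheses of Theorem \ref{thm:sums}. For (1) take $s=t-2$, since $K_t$ is $(t-1)$-connected and is a minor of $K_{t-1,t-1}$. For (2) take $s=a-1$, since $K_{a,b}$ is $a$-connected. For (3) take $s=k$, since clique-sums do not increase the tree-width and $K_{k+1,k+1}$ has tree-width $k+1$.

For (4) take $s=k-1$. We use three facts from \cite{HLS}: the invariant $\mu$ is minor-monotone; we have $\mu(K_{k,N})=k+1$ for $N\geq\max(k,3)$; and a clique-sum of two graphs with $\mu\leq k$ can have $\mu>k$ only if its order is at least $k$. The planar graphs are those with $\mu\leq 3$, and the linklessly embeddable graphs are those with $\mu\leq 4$ \cite{HLS,LS}.
\end{proof}

\begin{remark}\label{rem:open}
We conjecture that no proper minor-closed class containing all star forests has a P-recursive counting sequence. Together with Theorem \ref{thm:tame}, this would classify all proper minor-closed classes. Our proofs do not reach this statement. For instance, they do not cover the graphs of path-width at most $k$ when $k$ is large. The difficulty is that the edgeless circulant has weight $1$ while every other orbit of circulants has weight $-\frac12$, so that contributions can cancel. In Section \ref{sec:kuratowski} the hypothesis leaves only one orbit of the second kind. In the present section, clique-sums make the possible petals independent of the rest of the graph, and this is what allows us to isolate $w_s$ in \eqref{eq:triangular}.
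\end{remark}

\end{document}
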